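\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Cloning Voronoi Diagrams in Linear Time\\ with Fewer than Three Queries per Site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of reconstructing the Voronoi diagram of an unknown set of $n$ points in the plane from nearest-neighbor queries. Dickerson, Eppstein, and Goodrich solved it with $4n$ queries in $O(n\log^2 n)$ time, and with $3n+1$ queries in quadratic time. We give a deterministic algorithm that takes optimal $O(n)$ time and makes fewer than $(3-\delta)n+2$ queries, for an absolute constant $\delta>0$. We also prove a lower bound of $2n+1$ queries. When a response gives only a distance and a label, we improve $6n-6$ queries and $O(n\log^2 n)$ time to $(5-\delta)n+2$ queries and $O(n\log n)$ time.
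\end{abstract}

\section{Introduction}

A service that answers proximity queries reveals part of its database with every answer. The data-cloning problem of Dickerson, Eppstein, and Goodrich~\cite{DEG} asks how much work it takes to obtain all of it. Alice holds a set $S$ of $n\ge1$ sites in a unit square $B$. Bob knows $B$, but neither $S$ nor $n$, and he wants to construct the Voronoi diagram of $S$. He may query any point of the plane, and he receives one of two types of response:
\begin{enumerate}
\item the location of a nearest site;
\item the distance to a nearest site, together with its label.
\end{enumerate}
In~\cite{DEG}, all nearest sites are reported in case of a tie. Our algorithms need only one, chosen arbitrarily. We work on a real RAM with arithmetic, comparisons, square roots, and finitely many fixed constants. The floor function is not used.

\subsection{Related Work}

For Type-1 queries, Dickerson {\it et al.}~\cite{DEG} give a backtracking plane sweep that uses $4n$ queries and $O(n\log^2n)$ time. They also adapt the polytope probing method of Dobkin {\it et al.}~\cite{DEY} to use $3n+1$ queries and $\Theta(n^2)$ time. That method spends one query on each site and one on each Voronoi vertex. For Type-2 queries, their bounds are $6n-6$ queries and $O(n\log^2n)$ time.

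Every response certifies that some disk is empty, so the problem is also one of covering. It is studied from this side by Byers {\it et al.}~\cite{BFS}, by Har-Peled {\it et al.}~\cite{HKMR}, and recently by Black and So~\cite{BS}. Black and So recover a hidden subset of any compact domain in a normed space, with queries confined to the domain. Their bound is $2n$ times the kissing number, or $12n$ in the Euclidean plane, and they leave computational efficiency open. We know of no earlier improvement to the planar bounds of~\cite{DEG}.

We borrow several ideas. Adding Steiner points to keep Voronoi cells simple is standard in mesh generation~\cite{BEG,HMP,Rup}. Our subdivision into fat convex pieces follows the two-cut idea behind balanced aspect ratio trees~\cite{DGK}. The lengths that we assign to Voronoi edges are the intersection angles of Delaunay circles, which appear in work of Dillencourt~\cite{Dil} and Rivin~\cite{Riv}.

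We use two deterministic linear-time algorithms as black boxes. The first completes a connected spanning subgraph of a Delaunay triangulation to the whole triangulation (Chin and Wang~\cite{CW}; see also~\cite{LM}). The second computes the Delaunay triangulation of any subset of a point set from that of the whole set (L\"offler and Mulzer~\cite{LM}, derandomizing~\cite{CDH}).

\subsection{Our Results}

We show that $O(n)$ time and fewer than $(3-\delta)n+2$ Type-1 queries suffice (Theorem~\ref{thm:main}). A single algorithm thus improves on both Type-1 algorithms of~\cite{DEG}. Its running time is optimal, and it shows that the natural count of $3n$ queries is not optimal. The constant $\delta$ is very small, and we do not optimize it. Nor do we determine the best leading constant, which we show to be at least $2$ (Theorem~\ref{thm:lower}). Theorem~\ref{thm:dist} gives the bounds for Type-2 queries.

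\section{A Voronoi Diagram with Constant-Time Insertions}

We maintain the Voronoi diagram of a set $M$ consisting of known sites and auxiliary points. Let $G$ be the union of its edges. For $y\in G$, let $\rho(y)$ be the distance from $y$ to $M$, and let $D(y)$ be the open disk of radius $\rho(y)$ about $y$. A disk is \emph{empty} if its interior avoids $M$. Two closed regions \emph{touch} if they share a point.

Initially $M$ is a triangular lattice whose spacing $R$ is a large constant, placed so that $B$ and one lattice triangle have the same center. To avoid boundary cases, every inserted point is repeated periodically, with period $100R$ in the lattice directions. We store and count only one period. All empty disks have radius less than $R$, so the copies of a point do not interact.

\paragraph{Tiles.}
Take coordinates $u_1+u_2+u_3=0$, each constant along one lattice direction. A \emph{hexagon} is a set $\{a_i\le u_i\le b_i,\ i=1,2,3\}$ with nonempty interior in which all six bounds are attained. Some sides may have length zero. Its \emph{widths} are $w_i=b_i-a_i$, and its \emph{ratio} is $\max w_i/\min w_i$. A convex polygon attains its least width across a side, so a hexagon of bounded ratio contains a disk of radius proportional to its diameter. A \emph{tile} is a hexagon of ratio at most $5$.

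\begin{lemma}\label{lem:tile}
There is a constant $\beta<1$ with the following property. Suppose a tile contains $\Delta$ items, at most two at any location, where $\Delta$ is large. Then, in time polynomial in $\Delta$, the tile can be cut into $O(1)$ tiles, each receiving at most $\beta\Delta$ items. An item on a cut may be given to either side.
\end{lemma}

\begin{proof}
First, a hexagon of bounded ratio can be cut into $O(1)$ tiles. Let $w=w_1$ be its least width. If $w_2<2w$, it is already a tile. Otherwise, slice it into slabs whose second width lies in $[2w,4w]$. The cross-section at $u_2=t$ has length $\min(w_1,w_3,t+b_1+b_3,-t-a_1-a_3)$, which equals $w$ in the middle of each slab. So each slab has first width $w$ and third width in $[w,5w]$. It therefore suffices to produce pieces of bounded ratio.

Call a cut $u_i=t$ of a tile \emph{safe} if its distance from each of the two parallel sides is at least $1/100$ of that side's length. Both parts then have bounded ratio, since a part whose $i$th width is $h$ has diameter $O(h)$ and contains a copy of the tile scaled by $h/w_i$.

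Suppose that no cut through a point $x$ is safe, and let $W=\max w_i$. There are three offending sides, one in each direction, at distances $d_i<W/100$ from $x$. If they were all lower bounds or all upper bounds, we would have $\sum d_i\ge W$. In particular, every point of an equilateral triangle lies on a safe cut of that triangle. By symmetry, assume the sides are $u_1=b_1$, $u_2=a_2$, and $u_3=a_3$. The first has length $\ell=d_2+d_3-d_1<W/50$, and $d_1<\ell/100$. The safe cut $u_1=b_1-\ell$ then removes a trapezoid that contains $x$ and consists of three equilateral triangles.

Thus each item lies on a safe cut of the tile or of one of at most $18$ triangles. A constant fraction of the items agree on the polygon and the direction of this cut. We cut out that triangle, if it is one, and then cut through the median of these items.
\end{proof}

\begin{theorem}\label{thm:ds}
Fix $\eps>0$. Suppose that $j$ points are inserted online into $M$, each given with a point $y\in G$ such that $D(y)$ contains it. By inserting Steiner points after these insertions, at most $\eps j$ in all, we can maintain the Voronoi diagram in total time $O_\eps(j)$. Between operations, each cell touches $O_\eps(1)$ others. The number of cells touching a new cell, summed over all insertions of both kinds, is $O_\eps(j)$.
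\end{theorem}

\begin{proof}
We keep a subdivision into tiles, initially the lattice triangles, and assign each point of $M$ to a tile containing it. The \emph{items} of a tile are its assigned points and the subdivision vertices on its boundary. We maintain the following invariant, which insertions preserve:
\[
\text{every empty closed disk that meets a tile $\tau$ has radius less than $\operatorname{diam}\tau$.}\tag{$*$}
\]
Let $\Delta$ be the largest number of items in a tile. Each tile touches $O(\Delta)$ others. By $(*)$, a tile meeting an empty disk of radius $r$ has area $\Omega(r^2)$ within distance $r$ of the disk, so the disk meets $O(1)$ tiles. Hence any two points of an empty closed disk lie in tiles that are $O(1)$ touching steps apart. It follows that every cell, including that of a point being inserted, touches $\Delta^{O(1)}$ others. Starting from $y$, we can therefore insert a point and find its tile in $\Delta^{O(1)}$ time.

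Let $b$ be a large constant. While $\Delta>b$, take a tile with $\Delta$ items and compute its pieces by Lemma~\ref{lem:tile}. Before changing the subdivision, establish $(*)$ for each piece $\tau$ as follows. Let $d=\operatorname{diam}\tau$. As long as some empty disk of radius at least $d$ meets $\tau$, shrink it about a point of $\tau$ to radius $d$, and insert its center as a Steiner point. These centers are at least $d$ apart and within distance $d$ of $\tau$, so there are $O(1)$ of them.

To find such a disk, note that every empty disk lies in the closure of some $D(y)$, and that the disks along an interval of an edge are covered by the two disks at its ends. So we need only test vertices and points with $\rho(y)=d$. By $(*)$ for the old subdivision, only $\Delta^{O(1)}$ nearby edges are relevant.

The split takes $\Delta^{O(1)}$ time. It creates $O(1)$ tiles with at most $\beta\Delta+O(1)$ items each, and it adds $O(1)$ items to other tiles. Use the potential $\sum_\tau(\text{number of items in }\tau)^k$, where $k$ is a large absolute constant. For large $b$, a split takes $O(\Delta^k)$ time and lowers the potential by at least $\Delta^k/2$. Each of the $j$ given points raises it by $O(b^{k-1})$, and it starts at $O(1)$. So there are $O(j/b)$ splits, and the total time is $O(b^kj)$. A bucket queue supplies the fullest tile. Finally, take $b$ to be a large multiple of $1/\eps$.
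\end{proof}

\section{Exact Query Probes}

\paragraph{Overview of the Algorithm.}
We measure $G$ so that every undiscovered site conflicts with a connected piece of length exactly $1$. Queries cut $G$, and we are done when no piece can hold such a conflict. Each discovery adds one unit of length and one cycle. Removing either costs about one query, which gives about $3n$ queries in all. We will show that a saving occurs at a constant rate. Either one query does more than its share of this work, or the empty disk obtained when a site was discovered makes a later query unnecessary.

\subsection{Measuring the Voronoi Diagram}

The \emph{length} of a segment on a Voronoi edge is the angle that it subtends at either of the edge's two defining points, divided by $\pi$. Directions are measured in the same unit. Each edge has length less than $1$, and each cell boundary has length $2$. We only ever compute sums of boundedly many lengths. Such a sum can be stored as a unit complex number with a winding count.

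For $x\notin M$, the \emph{trace} of $x$ is $T(x)=\{y\in G: x\in D(y)\}$. It is connected, since under the usual lifting it is the part of the skeleton of a convex polyhedron in an open halfspace. On the boundary of the cell of $a$, it is cut off by the bisector of $a$ and $x$. Consequently,
\begin{equation}\label{eq:half}
\text{seen from $a$, this part of $T(x)$ lies within $1/2$ of the direction of $x$.}
\end{equation}
Let primes refer to the diagram after $x$ is inserted, and define $\varphi:G'\to G$ as follows. If $y$ is on the edge between $x$ and $a$, then $\varphi(y)$ is the point where the ray from $a$ through $y$ leaves the old cell of $a$. Elsewhere $\varphi(y)=y$.

\begin{lemma}\label{lem:trace}
The map $\varphi$ is continuous and satisfies $D'(y)\subseteq D(\varphi(y))$. For each $a\in M$, it maps the new boundary of the cell of $a$ onto the old one, preserving length. Moreover, $T(x)$ has length $1$.
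\end{lemma}

\begin{proof}
The vertices of the new cell lie on $G$ and are fixed, which gives continuity. The two disks are equal or internally tangent at $a$. Radial projection from $a$ preserves angles at $a$. All but finitely many points of $T(x)$ lie on exactly two old cells, so $\varphi$ covers $T(x)$ twice by the boundary of the new cell. That boundary has length $2$.
\end{proof}

\paragraph{The Live Set.}
A site is \emph{hidden} if it is not in $M$. We maintain a relatively open \emph{live set} $X\subseteq G$ that contains the trace of every hidden site. Initially the trace of the center of $B$ consists of three edges of length $1/3$. We extend it by $1/100$ along each of the six adjacent edges, and let $X$ be this tree of length $1.06$. For large $R$, it contains the trace of every point of $B$.

A query at $y\in X$ is a \emph{hit} if the returned site lies in $D(y)$, and a \emph{miss} otherwise. After a miss, we delete $y$ from $X$. After a hit, we insert the site using Theorem~\ref{thm:ds}. At every insertion, including that of a Steiner point, we replace $X$ by $\varphi^{-1}(X)$. By Lemma~\ref{lem:trace}, the traces of hidden sites remain live. Live disks also remain inside the initial ones, so only one periodic copy of a point affects $X$. We spend one extra query on each Steiner point in $B$, to learn whether it happens to be a site.

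A set is \emph{short} if its length is less than $1$. A short component of $X$ contains no trace and may be discarded. We discard it at once if it lies inside one edge, so each edge has at most two live intervals. We discard other short components when we examine them. When $X$ is empty, no site is hidden.

A cell is \emph{intact} if its whole boundary is live. Insertions do not change which of the old cells are intact. Every query point in $X$ that we choose will lie on a non-intact cell.

\begin{lemma}\label{lem:rings}
If two intact cells touch, then some vertex lies on two intact cells and a non-intact cell. Otherwise, the cycles of $X$ are exactly the boundaries of the intact cells, and they are disjoint.
\end{lemma}

\begin{proof}
For the first claim, take a maximal connected union of at least two intact cells. Its outer boundary is connected, and by convexity it does not belong to a single one of these cells. So two of them share a point of that boundary, and this point also lies on a non-intact cell.

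For the second, link two non-intact cells if they share a point of $G\setminus X$. This graph is initially connected. Misses and discards keep it connected, by our choice of query points. An insertion either preserves a link or replaces it by two links through the new cell, and a non-intact new cell is always linked to an old one. So the graph stays connected, and a live cycle encloses only intact cells. If no two of these touch, it encloses just one.
\end{proof}

In the second case, we call the cycles \emph{rings}. The \emph{pendants} of a ring are the pieces of its component that remain when the ring is removed. Each is attached at one point of the ring. A component that has rings has a \emph{leaf ring}, meaning that at most one of its pendants contains another ring. The attachment point of that pendant is the ring's \emph{exit}. A ring that is alone in its component is \emph{lone}. The \emph{load} of a leaf ring is the total length of its ring-free pendants.

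Fix $\mu=1/2000$, and let $0<\xi\le\mu/20$ be a constant to be chosen later. A \emph{tip} is a live point on no ring whose deletion cuts off short trees of total length at least $1-\xi$. A tree component or ring-free pendant that is not short has a tip. Indeed, root it at an end or at its attachment point, and take a farthest point that has length at least $1-\xi$ beyond it.

\paragraph{Counting Queries.}
Let $L$ be the length of $X$, let $Z$ be the number of intact cells, and put $\Phi=L+Z$. Inserting $x$ raises $L$ by the length of $T(x)\cap X$, so it raises $\Phi$ by at most $2$. The \emph{saving} of a hit is $2$ minus the rise in $\Phi$ caused by its site. The \emph{saving} of a miss is the drop in $\Phi$, including discards, minus $1$. A \emph{gain} is a query whose saving is at least $\mu/2$.

A miss at a tip saves at least $-\xi$, and a miss on a ring saves at least $0$. The following are gains:
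\begin{itemize}
\item a hit whose new cell is not intact;
\item a miss on two or more intact cells;
\item a miss on a ring that lets us discard pendants of total length at least $\mu/2$.
\end{itemize}

\subsection{Choosing the Queries}

Let $K$ be a large constant. Vertex degrees and ring sizes are bounded. So, when no intact cells touch, there is a constant $N$ such that in any component with more than $N$ vertices, a search of constant size finds a bridge with at least $K$ vertices on each side. (Contract the rings, explore a sufficiently large subtree, and take its most balanced edge.) We call the midpoint of this bridge a \emph{separator}.

While $X$ is nonempty, we apply the first possible rule below. In Rules 2--5, $Y$ is a component of $X$. If the previous iteration left exactly one piece of the component that it worked on, we take that piece. Otherwise $Y$ is arbitrary.
\begin{enumerate}
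\item If two intact cells touch, query a vertex given by Lemma~\ref{lem:rings}.
\item If $Y$ has more than $N$ vertices, query a separator.
\item If $Y$ is a tree, discard it if it is short, and otherwise query a tip.
\item Choose a leaf ring of $Y$. If one of its ring-free pendants is not short, query a tip of that pendant. Otherwise, if ring-free pendants of total length at least $\mu/2$ are attached at one point, query that point.
\item Run a \emph{chain}, described next, on this leaf ring.
\end{enumerate}

A hit is \emph{regular} if its new cell is intact, touches no other intact cell, and causes no Steiner insertion. A hit at a point of a ring is never regular. An irregular hit ends a chain immediately, so in the description we assume that all hits are regular and that all queries on rings are misses.

\paragraph{Starting a Chain.}
If the ring has an exit, query the exit. If it is lone and has load at most $1/40$, query any point of it. If it is lone and has load greater than $1/40=50\mu$, then some arc of length $1/5$ carries load greater than $5\mu$, and we query a weighted median of that arc. We call this a \emph{balanced start}. Since Rule~4 did not apply, it leaves load at least $2\mu$ within distance $1/5$ on each side of the query point.

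In each case the ring becomes a \emph{comb}. This is a tree consisting of a \emph{spine} and some short trees, its \emph{teeth}. The spine is a cell boundary with one point deleted, and we parametrize it by $(0,2)$. The load $e$ of the comb is the total length of its teeth.

\paragraph{A Step of the Chain.}
Let $t_1$ be the least $t$ such that $(0,t]$ and the teeth attached to it have total length at least $1-\xi$. Define $t_2$ symmetrically from the other end. Both points are tips, and
\begin{equation}\label{eq:tips}
1-\xi-e\le t_1<1<t_2\le 1+\xi+e.
\end{equation}
Query $t_1$. If this is a hit, the site's trace meets the spine in an interval $(r,r')$ of length at most $1$. Should $r'\ge t_2$, both ends of the spine lie in short pendants of the new ring, and one of these has length at least $1/2$. We then query its attachment point, which is a gain, and end the chain.

In every other case $t_2$ is still a tip, and we query it. Each hit replaces one unit of the comb by a ring, and each miss removes length at least $1-\xi$. So one component remains, and it is one of the following:
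\begin{itemize}
\item[(0)] a tree of length at most $e+2\xi$;
\item[(1)] a lone ring of load at most $e+\xi$;
\item[(2)] two rings, with a further total length $e$ outside them.
\end{itemize}
Suppose that $e>1/40$. In outcomes (0) and (1) the chain ends. In outcome (2), we query the exit of the ring with the smaller load, $e_1\le e/2$. Its ring-free pendants are short, because each lies in a tooth or in a piece cut off by a tip. So this ring becomes a comb, on which we take the next step. The other ring is left lone, with load at most $e-e_1$.

Suppose that $e\le1/40$. In outcome (0), we discard the tree and end the chain. In outcomes (1) and (2), we finish as follows.

\paragraph{Finishing a Light Comb.}
Let $p$ be the first site found in this step, and let $y$ be the query point that found it. In outcome (2), query the exit of the other ring. Now the ring of $p$ is lone and has load at most $e+\xi<0.026$.

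Let the \emph{front arc} be the open arc of this ring that is within $0.52$ of the direction of $y$, seen from $p$. The next lemma is the only place where we use the fact that $p$ is a \emph{nearest} site to $y$.

\begin{lemma}\label{lem:front}
We have $y\ne p$. No hidden site is closer than $p$ to all points of a closed subarc of the front arc of length $0.97$.
\end{lemma}

\begin{proof}
Consider the diagram just before $p$ was inserted. Assume that $y$ is $t_1$, the case of $t_2$ being symmetric. Let $T(p)$ meet the spine in $(r,r')$. The end $(0,r)$ is part of the load of the ring of $p$, so $r'\le1+e+\xi$. By~\eqref{eq:half}, $T(y)$ meets the spine only beyond $t_1-1/2$. Allowing $e$ for the teeth and using~\eqref{eq:tips}, the length of $T(y)\cap T(p)$ is at most
\begin{equation}\label{eq:overlap}
e+(1+e+\xi)-(t_1-\tfrac12)\le\tfrac12+3e+2\xi<0.58 .
\end{equation}
In particular, $y\neq p$. The trace of $y$ has length $1$ both before and after $p$ is inserted, and it does not change outside the cell of $p$. Therefore the points of the ring that are closer to $y$ than to $p$ have total length less than $0.58$.

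Put $p$ at the origin, and suppose that a hidden site $x$ contradicts the lemma. Its subarc contains all directions within $0.45$ of the direction of $y$. By~\eqref{eq:half}, $\angle(x,y)\le9^\circ$. Since $p$ is a nearest site to $y$, we have $|x-y|\ge|y|$, that is, $|x|^2\ge2x\cdot y$.

Let $z$ be any point of the ring with $\psi=\angle(z,y)\le63^\circ$. It lies in the subarc, so $2z\cdot x>|x|^2\ge2x\cdot y$. Hence
\[
|z|\cos\angle(z,x)>|y|\cos9^\circ .
\]
Also $\cos\angle(z,x)\le\cos\psi+\pi/20\le1.35\cos\psi$. It follows that $|z|\cos\psi>|y|/2$, so $z$ is closer to $y$ than to $p$. These points $z$ form an arc of length $0.7$, a contradiction.
\end{proof}

Let $u$ and $v$ be the ends of the front arc. Deleting them would leave three kinds of pieces, none of which contains the trace of a hidden site. The pendants at $u$ and $v$ are short. The back arc with its pendants has length less than $0.96+0.026$. A trace inside the front arc and its pendants would cover a subarc of length greater than $0.97$, contrary to Lemma~\ref{lem:front}.

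We query $u$ and then $v$. If $v$ is a miss, we discard all the pieces, which is a gain. If $v$ is a hit, its trace covers at most half of the former ring. The rest of that ring lies in two pendants of the new ring, so one of them has length at least $1/2$. This pendant is contained in the front piece or the back piece, so it holds no trace of a hidden site, for the same reason as before. We query its attachment point and discard it, which is again a gain. Either way the chain ends.

\subsection{Correctness and Complexity}

The algorithm deletes only points that lie in no hidden trace, so it knows $S$ when it stops. Let $H\le n$ be the number of hits, $s\le\eps n$ the number of Steiner points, and $\sigma$ the number of misses at separators. Let $\Gamma$ be the total saving of all gains. Write $z^+=\max(z,0)$.

Each miss at a separator lowers $\sum_Y(\text{number of vertices of }Y-K)^+$ by at least $K$. This sum starts at zero and grows only through the creation of Voronoi vertices, of which there are $O_\eps(n)$. Choosing $K$ large in terms of $\eps$ therefore gives $\sigma\le\eps n$. Every other miss lowers $\Phi$ by at least $1-\xi$, so the algorithm terminates.

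\begin{lemma}\label{lem:progress}
Let $\kappa=\mu/20$. There is an absolute constant $C\ge1$, independent of $\eps$, $\xi$, and $K$, such that
\[
\kappa H\le 0.1+C(\Gamma+s+\sigma).
\]
\end{lemma}

\begin{proof}
Let $L(Y)$ and $Z(Y)$ be the contributions of a component $Y$ to $L$ and $Z$, and put $W(Y)=L(Y)-Z(Y)$. An intact cell has boundary length $2$, and an edge borders two cells, so $W(Y)\ge0$. We use the potential
\[
\Psi=\mu\bigl(L-\tfrac32Z\bigr)+\sum_Y\bigl(W(Y)-1-\mu\bigr)^+ .
\]
It starts below $0.1$ and ends at $0$. Discards do not raise it. Neither does splitting a component, because $(w-1-\mu)^+$ is superadditive for $w\ge0$.

Call gains, Steiner insertions, and misses at separators \emph{special events}. There are $O(\Gamma+s+\sigma)$ of them. An insertion never merges components and raises $\sum W(Y)$ by at most $1$, so it raises $\Psi$ by $O(1)$. A miss on $j$ intact cells raises $\Psi$ by at most $2j$ and has saving at least $j-1$. So the special events together raise $\Psi$ by $O(\Gamma+s+\sigma)$. It remains to show that $\Psi$ drops by $\kappa$ per hit, apart from an error of $O(1)$ per special event.

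\emph{Rules 1--4.} A hit with an intact new cell raises both $L(Y)$ and $Z(Y)$ by $1$, so it lowers $\Psi$ by $\mu/2$. A miss at a tip lowers $\Psi$ by at least $\mu(1-\xi)$. Thus every query made by these rules is special or lowers $\Psi$ by at least $\mu/2$.

\emph{The steps of a chain.} A lone ring of load $e$ contributes
\[
F(e)=\mu/2+\mu e+(e-\mu)^+
\]
to $\Psi$. During a chain, we value the current comb at $F(e)$ too. This is within $2$ of its true contribution. Starting from a lone ring then does not raise the value. Starting from a ring with an exit separates a part with $W=1+e$ from a part with $W\ge1$, which lowers the value by at least $1-\mu$.

For a step with $e>1/40$, the effects are as follows.
\begin{itemize}
\item Outcome (0) lowers the value by at least $\mu(1/2-2\xi)\ge\mu/3$.
\item Outcome (1) raises it by at most $2\xi$.
\item Outcome (2) lowers it by at least
$F(e)-F(e_1)-F(e-e_1)=\min(e_1,\mu)-\mu/2$.
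\end{itemize}
For $e\le1/40$, outcome (0) lowers the value by $F(e)\ge\mu/2$. If $e_1<\mu$ in outcome (2), then the next step is the last. So every step except the last two has two hits and lowers the value by at least $\mu/2$.

\emph{Chains ending in a gain or an irregular hit.} By the preceding sentence, such a chain lowers $\Psi$ by $\kappa$ per hit, with an error of $O(1)$. If it does not end in a special event, then it leaves two intact cells touching. Rule~1 then applies until a special event occurs, because a hit under Rule~1 with an intact new cell again creates a touching pair. We charge the error to that event. Each event is charged in this way at most once.

\emph{Other chains.} Such a chain consists of its start, some steps of outcome (2) with $e_1\ge\mu$, and one of three endings:
\begin{itemize}
\item[(a)] outcome (0);
\item[(b)] outcome (1);
\item[(c)] outcome (2) with $e_1<\mu$, followed by outcome (0).
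\end{itemize}
Endings (b) and (c) have at most two hits and raise the value by at most $2\xi$. Let $j$ count the drops of at least $\mu/3$ that come from a start at an exit, from the middle steps, and from ending (a). The chain has at most $2j+2$ hits. If $j\ge1$, it lowers $\Psi$ by at least $j\mu/3-2\xi\ge\kappa(2j+2)$.

If $j=0$, the chain is a balanced start followed directly by (b) or (c), and it leaves one lone ring. We claim that this ring has a pendant of length at least $\mu/2$.

In case (b), balance gives $t_1\le1-2\mu$ and $t_2\ge1+2\mu$. So the miss spares at least $1+2\mu$ of the spine, and the hit covers at most $1$ of that. The remainder lies in two pendants, which proves the claim.

In case (c), assume by symmetry that the ring of load $e_1$ is the left one, and let its trace meet the spine in $(r,r')$. Suppose that $r'>1/5$. The end $(0,r)$ and the teeth attached in $(0,1/5]$ have total length at least $r+2\mu$, and all but $e_1$ of this lies in the trace. Hence
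\[
(r'-r)+(r+2\mu-e_1)\le1 .
\]
So $r'<1-\mu$, and this bound also holds if $r'\le1/5$. The other trace covers at most $1$ of $(r',2)$. It leaves more than $\mu$ in two pendants of the remaining ring, which again proves the claim.

The next iteration works on this component and, by the claim, uses Rule~2 or Rule~4. If its query is special, we charge the chain to it. Otherwise, the chain and this query together have at most three hits and lower $\Psi$ by at least $\mu/2-2\xi\ge3\kappa$.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that the Voronoi diagram of any set $S$ of $n$ sites in $B$ can be constructed deterministically in $O(n)$ time, using fewer than $(3-\delta)n+2$ Type-1 queries.
\end{theorem}

\begin{proof}
The initial length and all increases in $L$ total at most $1.06+n+s$, so there are at most $4n$ misses at tips. Only these misses and those at separators can have negative savings. Since $\Phi$ goes from $1.06$ to $0$, the number of misses is at most
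\[
1.06+2H+2s+\sigma+4\xi n-\Gamma .
\]
Put $\delta=\kappa/(2C)$. Lemma~\ref{lem:progress} gives $\Gamma\ge2\delta H-0.1-s-\sigma$. Including the tests of Steiner points, the number of queries other than hits is therefore at most
\begin{equation}\label{eq:misses}
(2-2\delta)H+1.16+(6\eps+4\xi)n<(2-\delta)n+2,
\end{equation}
once we fix $\eps$ and $\xi$ with $6\eps+4\xi\le\delta$. Adding $H\le n$ gives the query bound.

The insertions take $O(n)$ time by Theorem~\ref{thm:ds}. So do the accompanying local updates to $X$, to a list of live vertices, and to a list of the vertices eligible for Rule~1. Each iteration examines a part of $X$ of bounded size. A chain has boundedly many steps, because its load starts out bounded and is at least halved in each step that continues it. Every iteration makes a query or discards a vertex, so the loop takes $O(n)$ time.

It remains to remove the auxiliary points. Let $M_0$ be the points of $M$ in the closed disk circumscribed about $B$. Then $S\subseteq M_0$ and $|M_0|=O(n)$. The points in a disk induce a connected subgraph of the Delaunay graph~\cite{Dil}, and the edges of this subgraph are Delaunay edges of $M_0$. We complete it to the Delaunay triangulation of $M_0$~\cite{CW}, extract that of $S$~\cite{LM}, and dualize, all in linear time. This last stage makes no queries, so its degeneracies can be handled by symbolic perturbation.
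\end{proof}

\subsection{A Lower Bound}

\begin{theorem}\label{thm:lower}
For every deterministic cloning algorithm and every $n\ge1$, there is a set of $n$ sites on which the algorithm makes at least $2n+1$ Type-1 queries. This holds even if all nearest sites are reported.
\end{theorem}

\begin{proof}
Each response determines a closed disk, centered at the query point, with the returned site on its boundary. Let $U$ be the interior of $B$ minus these disks. The algorithm cannot stop while $U$ is nonempty, since a site could be added in $U$ without changing any response.

An adversary answers the first query by placing a site in the interior of $B$. After that, it answers according to the sites already placed, unless this would make $U$ empty while fewer than $n$ sites exist. In that case, the open set $U$ lies in the interior of the proposed disk, and the adversary places and returns a new site in $U$.

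A newly placed site lies outside all earlier disks and is never interior to a later one. Two such disks cannot cover a neighborhood of the site. So $U$ is still nonempty after the next query, and each placement is followed by at least two queries up to and including the next placement or the end.
\end{proof}

\section{Distance Query Probes}

A Type-2 response is enough to tell a hit from a miss. To locate sites, we use the observation of~\cite{DEG} that two probe circles and one further test determine a site.

Suppose that a query at $y$ returns a distance $d<\rho(y)$. We continue by probing previously unused points within distance $\min\{(\rho(y)-d)/3,\ \rho(y)/1000\}$ of $y$. By the triangle inequality, each of them returns a hidden site in $D(y)$. We record every probe, including $y$, under the label that it returns, and we keep these records from one hit to the next.

As soon as some label has two distinct probes, its site is one of at most two intersection points of their circles. A query at one candidate decides which. We stop probing and treat this site $p$ as the result of the hit.

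The site $p$ is nearest to the last probe $y^*$, though perhaps not to $y$. So we use $y^*$ in place of $y$ in the definition of the front arc and in Lemma~\ref{lem:front}. Seen from the point whose cell defines the spine, the directions of $y^*$ and $y$ differ by less than $0.001$. The bound in~\eqref{eq:overlap} thus stays below $0.58$, and the rest of the analysis is unchanged.

\begin{theorem}\label{thm:dist}
The Voronoi diagram of any set of $n$ sites in $B$ can be constructed deterministically in $O(n\log n)$ time, using fewer than $(5-\delta)n+2$ Type-2 queries. If labels can be looked up in constant time and random reals are available, then $O(n)$ time and fewer than $(6-\delta)n+2$ queries suffice with probability $1$.
\end{theorem}

\begin{proof}
Keep the labels in one balanced search tree and the probes, ordered lexicographically, in another. The second tree lets us reuse the response if $y$ has been probed before. It also supplies an unused abscissa arbitrarily close to that of $y$. Each site then accounts for at most two recorded probes and one test. Adding these $3n$ queries to~\eqref{eq:misses} proves the first claim, with $O(\log n)$ extra time per query.

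For the second claim, omit the trees and choose the nearby probes at random. With probability $1$, only the initial probe of a hit can repeat an earlier one. This costs at most $n$ more queries.
\end{proof}

\section{Conclusion and Open Problem}

A planar Voronoi diagram can be cloned from exact nearest-neighbor responses in linear time, and with asymptotically fewer queries than one for each site and each vertex. The best constant $c$ for which $cn+o(n)$ deterministic Type-1 queries suffice satisfies $2\le c<3$. Its exact value remains open.

\end{document}
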